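\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\FF{\mathbb F}
\def\GG{\mathbb G}\def\co{\mathcal O}\def\cu{\mathcal U}\def\cs{\mathcal S}
\def\be{\mathbf e}\def\bv{\mathbf v}\def\tC{\widetilde C}\def\g{\gamma}
\def\Re{\RR_\epsilon}
\def\inv{\operatorname{inv}}\def\dist{\operatorname{dist}}\def\GL{\mathrm{GL}}
\newcommand{\ce}[1]{\lceil #1\rceil}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title[A uniform bound for components of Kisin varieties]{A uniform bound for the components of Kisin varieties and the exact range of Kisin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

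\begin{abstract}
Let $\bar\rho$ be a semisimple $n$-dimensional mod $p$ Galois representation of a $p$-adic field $K$. We bound the number of connected components of its Kisin varieties in terms of $n$ alone. For $p\ge n$ the optimal bound is the number of ordered partitions of an $n$-element set. For every odd $p$ the maximum is $n^{n+o(n)}$, even among absolutely irreducible representations. Without semisimplicity there is no bound. We also list all pairs $(K,n)$ for which Kisin's connectedness conjecture for absolutely irreducible representations is true. The same results follow for flat deformation rings.
\end{abstract}

\maketitle

\section{Introduction}
Fix an odd prime $p$ and a finite extension $K/\QQ_p$, with ramification index $e$, residue degree $f$ and absolute Galois group $\Gamma_K$. To a representation $\bar\rho:\Gamma_K\to\GL_n(\FF)$ over a finite field of characteristic $p$, Kisin \cite{K09} attached a projective variety $C_\mu(\bar\rho)$ whose points are the finite flat models of $\bar\rho$ of type at most $\mu$. Here $\mu$ is an $f$-tuple of dominant vectors in $\{0,\dots,e\}^n$. The connected components of this \emph{Kisin variety} correspond to those of the generic fiber of a flat deformation ring, and this is the reason for counting them. The following statement is a special case of \cite[2.4.16]{K09}.

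\begin{conjecture}[Kisin]\label{conj}
A non-empty Kisin variety of an absolutely irreducible representation is geometrically connected.
\end{conjecture}

For $e<p-1$ there is at most one finite flat model, by Raynaud \cite{Ra}. In dimension two the conjecture is a theorem of Hellmann \cite{He}, who extended results of Kisin \cite{K09}, Gee \cite{G} and Imai \cite{I}. The work closest to ours is that of Chen and Nie \cite{CN}. They proved the conjecture for $(f,n)=(1,3)$, and for those $\mu$ whose members all have the form $(a,b,\dots,b)$. They also disproved it, by exhibiting Kisin varieties with two points for $(f,n)=(1,4)$, $e\ge 2p-2$ and for $(f,n)=(2,3)$, $e\ge p+1$. Other work in higher dimension includes the Harder--Narasimhan stratification of \cite{LW}, and the use of torus fixed points in \cite{BLL} to prove potential diagonalizability in weight $(2,1,0)$.

These results leave two questions. How many components can there be as $K$, $\bar\rho$ and $\mu$ vary? For which $K$ and $n$ does the conjecture survive?

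Throughout, $\pi_0$ of a Kisin variety is its set of geometric connected components. Let $F_n$ be the number of ordered partitions of $[n]=\{1,\dots,n\}$ into non-empty subsets. The first values are $1,3,13,75$, and $n!\le F_n\le 2^{n-1}n!$.

\begin{thm*}[\ref{bound}, \ref{examples}]
Suppose $\bar\rho$ is semisimple, for instance absolutely irreducible. Then for all $K$ and $\mu$,
\[
|\pi_0(C_\mu(\bar\rho))|\le\begin{cases}F_n&\text{if }p\ge n,\\ 7^nF_n&\text{if }p<n.\end{cases}
\]
Moreover, for each odd $p$, with $K$ and $\mu$ allowed to vary:
\begin{enumerate}
\item some sum of $n$ characters has a Kisin variety with at least $F_n$ components, so the first bound is optimal;
\item the largest number of components for absolutely irreducible $\bar\rho$ is $n^{n+o(n)}$;
\item if $\bar\rho$ need not be semisimple, the number of components is unbounded already for $n=4$.
\end{enumerate}
\end{thm*}

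\begin{thm*}[\ref{range}]
Fix $K$ and $n$. Conjecture \ref{conj} holds for all $n$-dimensional $\bar\rho$ and all $\mu$ if and only if we are in one of the following cases:
\begin{enumerate}
\item $n\le2$;
\item $f=1$ and $n=3$;
\item $e\le p-1$;
\item $f=1$, $e=p$ and $n\in\{4,5\}$;
\item $f=1$, $e=p=3$ and $n=6$.
\end{enumerate}
\end{thm*}

Cases (1) and (2) are the theorems of Hellmann and of Chen and Nie, which we quote. We do not know whether the factor $7^n$ is needed when $p<n$. In the irreducible case we determine the maximum only asymptotically.

Our geometric tools are those of \cite{CN}: the semi-module stratification, the Lang map, and the decomposition of $\mu$ into minuscule cocharacters. They reduce the problem to counting the strata of dimension zero. The main new step is the count. These strata are periodic solutions of a convex recursion. By following the recursion backwards we attach a flag of subsets of $[n]$ to each solution, and we show that the flag determines the solution when $p\ge n$.

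The paper is arranged as follows. Section \ref{sec:modules} describes semisimple $\varphi$-modules and the recursion. Section \ref{sec:strata} relates the recursion to connected components. Section \ref{sec:main} contains the proofs of the two theorems, with the extremal examples at the end. Section \ref{sec:def} treats deformation rings.

\section{Semisimple $\varphi$-modules and greedy lattices}\label{sec:modules}

\subsection{Kisin varieties in terms of lattices}\label{ss:lattices}
Put $L=\bar\FF_p((u))$ and $\co=\bar\FF_p[[u]]$, and let $\varphi$ be the continuous $\bar\FF_p$-algebra map $u\mapsto u^p$. A \emph{$\varphi$-module} is a sum $N=\bigoplus_{t\in\ZZ/f}N_t$ of $n$-dimensional $L$-vector spaces, with $\varphi$-semilinear maps $\Phi:N_t\to N_{t+1}$ whose linearizations are bijective.

For a vector $v$ and $S\subset[n]$, put $v_S=\sum_{a\in S}v_a$. For $\nu\in\ZZ^n$ and a dominant $\lambda\in\ZZ^n$, we write $\nu\le\lambda$ if $\nu_S\le\lambda_{[|S|]}$ for all $S$, with equality for $S=[n]$. For lattices $M,M'$ we write $\inv(M,M')=\nu$ if $M$ has a basis $(m_i)$ such that $(u^{\nu_i}m_i)$ is a basis of $M'$. For a tuple $\mu=(\mu(t))_{t\in\ZZ/f}$ of dominant vectors, set
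\[
C_\mu(N)=\{(M_t)_t:\ \inv(M_{t+1},\langle\Phi M_t\rangle)\le\mu(t)\text{ for all }t\},
\]
where $M_t$ runs over the lattices in $N_t$ and $\langle\ \rangle$ denotes the $\co$-span. This is a projective variety \cite{PR}.

We use the following standard dictionary (\cite{K06,K09}, see also \cite[\S1]{CN}). Let $K_\infty$ be obtained by adjoining compatible $p$-power roots of a uniformizer to $K$. If $N$ is the $\varphi$-module of $\bar\rho(-1)|_{\Gamma_{K_\infty}}$, then $C_\mu(N)$ is the reduced scheme underlying $C_\mu(\bar\rho)_{\bar\FF_p}$. A semisimple representation is tame, so restriction to $\Gamma_{K_\infty}$ does not change its image. Thus $N$ is semisimple if $\bar\rho$ is, and $N$ is simple exactly when $\bar\rho$ is absolutely irreducible. Conversely, if $N$ is defined over a finite field and the entries of $\mu$ lie in $[0,e]$, then a point of $C_\mu(N)$ defines a finite flat group scheme over $\co_K$. Hence $N$ comes from some $\bar\rho$.

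Multiplying $\Phi$ by $u^s$ and adding $s$ to every entry of $\mu$ does not change $C_\mu(N)$. So we may assume that the entries of $\mu$ lie in $\{0,\dots,d\}$ for some $d\ge1$.

\subsection{Monomial lattices}
Suppose that each $N_t$ has a basis $(\be_a)_{a\in I_t}$ such that
\begin{equation}\label{basis}
\Phi(\be_a)=\alpha_au^{\tau_a}\be_{a^+},\qquad \alpha_a\in\bar\FF_p^\times,\quad\tau_a\in\ZZ,
\end{equation}
where $a\mapsto a^+$ is a permutation of $I=\bigsqcup I_t$ taking $I_t$ to $I_{t+1}$. Let $\theta\in\QQ^I$ be the unique solution of $p\theta_a=\tau_a+\theta_{a^+}$. We need the following classification \cite[Proposition 3, Corollaire 8]{C}. On the Galois side, it says that the irreducible representations are those induced from characters of unramified extensions with distinct conjugates.

\begin{prop}[Caruso]
The simple $\varphi$-modules are the modules \eqref{basis} for which $a\mapsto a^+$ is a single cycle and the $\theta_a$, $a\in I_0$, are distinct modulo $\ZZ$.
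\end{prop}

Let $N$ be semisimple. Number its simple summands $0,1,\dots$, and choose such a basis in each. Let $\iota(a)$ be the number of the summand containing $\be_a$. For $x\in\theta+\ZZ^I$ we have the \emph{monomial lattice} $\bigoplus\co u^{x_a-\theta_a}\be_a$, which we also call $x$.

To break ties between different summands we use the lexicographically ordered group $\Re=\RR\oplus\RR\epsilon$, in which $\epsilon$ is a positive infinitesimal. Floors and ceilings make sense in $\Re$. A vector in $\Re^n$ is \emph{regular} if its entries are distinct modulo $\ZZ$. Identify $I_0$ with $[n]$, and let $a^{+t}$ be the $t$-th iterate of $a$. For integers $t\ge0$ put
\[
x(t)=\big(x_{a^{+t}}+p^t\iota(a)\epsilon\big)_{a\in[n]},\qquad \nu(t)=px(t)-x(t+1)\in\ZZ^n.
\]
Each $x(t)$ is regular, and $x\in C_\mu(N)$ if and only if $\nu(t)\le\mu(t)$ for all $t$. If $N$ is simple, $\epsilon$ does not occur.

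\subsection{The greedy operator}
For $c\in\Re$ and $y\in\Re^n$ define
\[
h_c(y)=\sum_a\ce{y_a-c}_+,\qquad\text{where }v_+=\max(v,0).
\]
Write $y\preceq y'$ if $h_c(y)\le h_c(y')$ for all $c$. Since $h_c(y)-h_{c+1}(y)$ counts the entries greater than $c$, this is a partial order on each coset of $\ZZ^n$ consisting of regular vectors. It is a form of the Bruhat order. The number $\ce w_+$ counts the integers $k$ with $0\le k<w$. Sorting these integers modulo $p$ gives
\begin{equation}\label{hermite}
h_c(py)=\sum_{r=0}^{p-1}h_{(c+r)/p}(y).
\end{equation}

For regular $y$, let $\varsigma_j(y)$ be obtained by subtracting $1$ from the $j$ largest entries. For a dominant $\lambda\in\{0,\dots,d\}^n$ put
\[
j_k(\lambda)=|\{i:\lambda_i\ge k\}|,\qquad G_\lambda=\varsigma_{j_d(\lambda)}\circ\dots\circ\varsigma_{j_1(\lambda)}.
\]
The operator $\varsigma_1$ appears in \cite[\S4.1]{CN}, and a similar construction in rank two appears in \cite[\S4]{He}. The greedy rule is familiar from the Gale--Ryser theorem \cite{Ry}. The next lemma is close to known facts about convex minimization on base polyhedra \cite{FM}.

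\begin{lem}\label{greedy}
Let $y$ be regular, and let $\mathcal B=\{y-\nu:\nu\in\ZZ^n,\ \nu\le\lambda\}$.

(a) We have $h_c(G_\lambda y)=\max_{\g\in\{0,\dots,d\}}\big(h_{c+\g}(y)-h_\g(\lambda)\big)$.

(b) The vector $G_\lambda y$ is the least element of $(\mathcal B,\preceq)$.

(c) Put $z=G_\lambda y$ and $\nu=y-z$. Then $\g$ attains the maximum in (a) if and only if
\begin{equation}\label{support}
h_\g(\nu)=h_\g(\lambda)\quad\text{and}\quad(\nu_a-\g)\ce{z_a-c}\ge0\ \text{ for all }a.
\end{equation}
The least such $\g$ is a non-decreasing function of $c$. Moreover, $z_a>z_b+1$ implies $\nu_a\ge\nu_b$.

(d) Let $z=y-\nu\in\mathcal B$, and let $(B_1,\dots,B_m)$ be an ordered partition of $[n]$. Suppose that $\nu_S=\lambda_{[|S|]}$ for each $S=B_1\cup\dots\cup B_i$, and that $z_b<z_a+1$ whenever $a\in B_i$, $b\in B_{i'}$ and $i\le i'$. Then $z=G_\lambda y$.
\end{lem}

\begin{proof}
The operator $\varsigma_j$ lowers $h_c(y)$ by $\min(j,|\{a:y_a>c\}|)$. Hence
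\[
h_c(\varsigma_jy)=\max\big(h_c(y)-j,\ h_{c+1}(y)\big).
\]
By iteration, $h_c(G_\lambda y)$ is the maximum of $h_{c+|J|}(y)-\sum_{k\notin J}j_k$ over $J\subset[d]$. For $|J|=\g$ the best choice is $J=[\g]$, and $\sum_{k>\g}j_k=h_\g(\lambda)$. This proves (a).

The vector $y-G_\lambda y$ is a sum of permutations of the vectors $(1^{j_k},0^{n-j_k})$, so $G_\lambda y\in\mathcal B$. For any $z=y-\nu\in\mathcal B$ and any integer $\g$,
\[
h_{c+\g}(y)=\sum_a\big(\ce{z_a-c}+\nu_a-\g\big)_+\le h_c(z)+h_\g(\nu)\le h_c(z)+h_\g(\lambda).
\]
This gives (b), and \eqref{support} is the condition for equality. Suppose $c<c'$ and $\g'<\g$, and that $(c,\g)$ and $(c',\g')$ satisfy \eqref{support}. Then so does $(c,\g')$: use $(c',\g')$ when $\nu_a>\g'$, and $(c,\g)$ when $\nu_a<\g'$. This proves the monotonicity. If $z_a>z_b+1$, then \eqref{support} for $c=z_b+1$ gives $\nu_a\ge\g\ge\nu_b$.

For (d), fix $c$. Let $S$ be the union of the parts up to the last one in which $z$ has an entry greater than $c$, with $S=\emptyset$ if there is none. Then $\ce{z_a-c}$ is non-negative on $S$ and non-positive elsewhere. Every $z'\in\mathcal B$ has $z'_S\ge z_S$. Therefore
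\[
h_c(z)=\sum_{a\in S}\ce{z_a-c}\le\sum_{a\in S}\ce{z'_a-c}\le h_c(z'),
\]
and (b) applies.
\end{proof}

We call a monomial lattice $x$ \emph{greedy} if
\[
x(t+1)=G_{\mu(t)}(px(t))\qquad\text{for all }t\ge0.
\]
A greedy lattice is a point of $C_\mu(N)$.

\section{Semi-module strata of dimension zero}\label{sec:strata}

We adapt the method of \cite[\S2]{CN} to semisimple modules.

\begin{prop}\label{components}
If $N$ is semisimple, then $|\pi_0(C_\mu(N))|$ is at most the number of greedy lattices. Equality holds if $N$ is simple. It also holds if $f=1$ and $\Phi(\be_a)=\alpha_a\be_a$ with distinct $\alpha_a$.
\end{prop}

\begin{proof}
Let $\tC$ be the projective variety of chains $M^0\subset\dots\subset M^d$ of graded lattices in $N$ such that
\begin{equation}\label{chain}
uM^k\subset M^{k-1},\qquad\dim M^k_{t+1}/M^{k-1}_{t+1}=j_k(\mu(t)),
\end{equation}
and $M^0=\langle\Phi M^d\rangle$. The map $\tC\to C_\mu(N)$ given by $M^d$ is proper, and its fibers are fibers of convolution morphisms. These morphisms are proper and birational onto Schubert varieties, which are normal \cite{F}. So the fibers are non-empty and connected, and $\pi_0(\tC)=\pi_0(C_\mu(N))$.

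Give the monomial $u^k\be_a$ the \emph{weight} $k+\theta_a$. Order the monomials of $N_t$ by weight and then by $\iota$. The map $\Phi$ multiplies weights by $p$ and preserves this total order. Let $\cu$ be the group of graded $L$-linear automorphisms that change each monomial by a series of larger monomials. It is the pro-unipotent radical of an Iwahori subgroup. Its orbits on graded lattices are the Schubert cells, and each contains exactly one monomial lattice. The rule $\sigma(g)\Phi=\Phi g$ defines an endomorphism $\sigma$ of $\cu$.

Replace each member of a point of $\tC$ by the monomial lattice in its cell. The latter is spanned by the least monomials of the vectors in that member, so \eqref{chain} is preserved. Since $\sigma(\cu)\subset\cu$, we obtain a monomial point $\xi=(\xi^k)$ of $\tC$. This divides $\tC$ into finitely many strata $\tC_\xi$. Each is closed in a product of cells, and hence is affine. List the strata by increasing dimension of this product. Then every initial union of strata is closed.

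Let $Y$ be the variety of chains satisfying \eqref{chain} with $M^k\in\cu\xi^k$, and let $Y^0\subset Y$ be defined by $M^0=\xi^0$. Suppose $M^{k-1}_t=\xi^{k-1}_t$. Then $u^{-1}M_t^{k-1}/M_t^{k-1}$ has an ordered basis of monomials, and the possible $M^k_t$ form a Schubert cell in its Grassmannian. This cell is a point exactly when $\xi^k_t/\xi^{k-1}_t$ is spanned by the largest of these monomials. The orbit maps of $\cu$ have algebraic sections. Hence
\[
Y^0\cong\mathbb A^{\delta(\xi)},\qquad Y\cong\cu\xi^0\times Y^0,
\]
where $\delta(\xi)$ is the sum of the dimensions of these Grassmannian cells. The map $\xi\mapsto\xi^d$ identifies the $\xi$ having $\delta(\xi)=0$ with the greedy lattices. The stratum $\tC_\xi$ is the equalizer of two maps from $Y$ to the affine space $\cu\xi^0$. So $\dim\tC_\xi\ge\delta(\xi)$.

\emph{Claim.} Each $\tC_\xi$ is connected. In the two cases where equality is asserted, it has dimension $\delta(\xi)$ and is the image of an affine space.

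We deduce the proposition from the Claim. The first stratum in a connected component of $\tC$ is both projective and affine, so it has $\delta(\xi)=0$. This gives the inequality. For the equality, add the strata one at a time. A stratum with $\delta(\xi)=0$ is a point and adds one component. If $\delta(\xi)>0$, the boundary of the stratum in its closure is non-empty, and it is also connected. Indeed, for $\delta(\xi)=1$ the stratum is a curve dominated by $\mathbb A^1$, so it has one point at infinity. For $\delta(\xi)\ge2$, we use that the complement of an affine open set in a complete irreducible variety of dimension at least two is connected \cite[II, \S6]{Ha}. So a stratum with $\delta(\xi)>0$ does not change the number of components.

We now prove the Claim. Divide $\cu$ by the subgroup of those $g$ for which $g-1$ raises weights by at least a large constant. This subgroup is normal and $\sigma$-stable, and it acts trivially on $Y$. We may thus treat $\cu$ as a unipotent algebraic group. Put
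\begin{align*}
Z&=\{(z,M^\bullet)\in\cu\times Y:\ M^0=z\xi^0,\ M^d=\xi^d\},\\
\widehat Z&=\{(g,M^\bullet):\ (g^{-1}\sigma(g),M^\bullet)\in Z\}.
\end{align*}
Let $H$ be the stabilizer of $\xi^d$ in $\cu$, which is an affine space. The map $(g,M^\bullet)\mapsto gM^\bullet$ is a surjection $\widehat Z\to\tC_\xi$ whose fibers are cosets of $H$. Passing to $z^{-1}M^\bullet$ shows that $Z\cong Y^0\times H$.

Write $\cu=U_0\ltimes\cu_+$, where $U_0$ preserves the grading by weight, and $g-1$ strictly raises weights for $g\in\cu_+$. The map $\sigma$ preserves $U_0$ and multiplies by $p$ the amount by which weights are raised. For $z_0\in U_0$, some power of the endomorphism $\sigma'=\operatorname{Ad}(z_0)\sigma$ of $\cu_+$ is therefore trivial. So $g\mapsto g^{-1}\sigma'(g)$ is an automorphism of the variety $\cu_+$, with inverse $v\mapsto\cdots\sigma'^2(v)^{-1}\sigma'(v)^{-1}v^{-1}$. Let $g_0\in U_0$ be the component of $g\in\cu$. It follows that $g\mapsto(g_0,g^{-1}\sigma(g))$ gives an isomorphism
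\begin{equation}\label{lang}
\widehat Z\cong\{(g_0,z,M^\bullet)\in U_0\times Z:\ z\in\cu_+\,g_0^{-1}\sigma(g_0)\}.
\end{equation}

If $N$ is simple, then $U_0=1$. In the second case of equality, $\sigma$ acts on $U_0$ as conjugation by a regular diagonal matrix. In both cases $g_0\mapsto g_0^{-1}\sigma(g_0)$ is an automorphism of the variety $U_0$. Thus $\widehat Z\cong Z$, which gives the second assertion.

In general, let $\GG_m$ act $\bar\FF_p$-linearly on $N$ through a positive multiple of the weights that makes them integral. This action preserves $Y$, fixes $\xi$, centralizes $U_0$ and contracts $\cu_+$ to $1$. On the right side of \eqref{lang}, it joins every point to one with $g\in U_0$ and all $M^k\in U_0\xi^k$. Next let $s\in\GG_m$ multiply $\be_a$ by $s^{\iota(a)}$. This commutes with $\Phi$ and contracts $U_0$ to $1$, so it joins that point to $(1,\xi)$. Hence $\widehat Z$ and $\tC_\xi$ are connected.
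\end{proof}

\begin{cor}\label{test}
Let $N$ be simple, let $x$ be greedy, and let $x'$ be a monomial point of $C_\mu(N)$. If $\max_ax'_a<\max_ax_a$, then $C_\mu(N)$ is disconnected.
\end{cor}

\begin{proof}
Define an operator $\mathcal G$ on monomial lattices by $(\mathcal Gy)(t+1)=G_{\mu(t)}(py(t))$. It preserves $\preceq$, taken at all $t$, by \eqref{hermite} and Lemma \ref{greedy}(a). Also $\mathcal Gx'\preceq x'$ by Lemma \ref{greedy}(b). So the iterates of $x'$ decrease. They have the same sum on each $I_t$, and their entries are at most $\max_ax'_a$. Hence they stabilize at a greedy lattice other than $x$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{} We begin with the uniform bound.

\begin{thm}\label{bound}
If $N$ is semisimple, then $|\pi_0(C_\mu(N))|\le7^nF_n$. If also $p\ge n$, then $|\pi_0(C_\mu(N))|\le F_n$.
\end{thm}

Let $T$ be the order of the permutation $a\mapsto a^+$. Fix a greedy lattice $x$. Let $\g_t(c)$ be the least $\g$ attaining the maximum in
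\begin{equation}\label{recursion}
h_c(x(t+1))=\max_{0\le\g\le d}\big(h_{c+\g}(px(t))-h_\g(\mu(t))\big).
\end{equation}
Given $c_1,\dots,c_T\in\Re$, put
\[
\g_t=\g_t(c_{t+1})\quad(0\le t<T),\qquad r_t=pc_t-c_{t+1}-\g_t\quad(1\le t<T).
\]
We call $(c_t)$ a \emph{thread} if $0\le r_t\le p-1$ for all $t$, and an \emph{integral thread} if moreover all $r_t$ are integers. The \emph{set of the thread} is
\[
S=\{a\in[n]:\ px_a(0)>c_1+\g_0\}.
\]
Let $\cs(x)$ be the collection of sets of integral threads. It is totally ordered by inclusion. It contains $\emptyset$ and $[n]$, as one sees by taking $c_T$ very large or very negative. Thus there are at most $F_n$ possibilities for the flag $\cs(x)$.

Put $w_t=p^{-t-1}/(1-p^{-T})$, and define the \emph{defect} of $S\subset[n]$ by
\[
D(S)=\sum_{t=0}^{T-1}w_t\big(\mu(t)_{[|S|]}-\nu(t)_S\big)\ge0.
\]
The sum $\sum_tw_t\nu(t)_S$ telescopes to the real number $x_S=\sum_{a\in S}x_a$. So $D(S)$ determines $x_S$, and the class of $D(S)$ modulo $\ZZ$ does not depend on $x$. Note that $D(\emptyset)=D([n])=0$. The theorem rests on two statements.

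\begin{prop}\label{separate}
A greedy lattice $x$ is determined by $\cs(x)$ and the numbers $x_S$ for $S\in\cs(x)$.
\end{prop}

\begin{prop}\label{defect}
Let $\emptyset=S_0\subsetneq\dots\subsetneq S_m=[n]$ be the flag $\cs(x)$. Then

(a) $D(S_i)\le(n-1)/p$ for all $i$;

(b) $\sum_{i=1}^m|D(S_i)-D(S_{i-1})|\le2n/p$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{bound}]
By Propositions \ref{components} and \ref{separate}, it suffices to count the possible defects on a given flag. If $p\ge n$, each defect lies in $[0,1)$ and in a known class modulo $\ZZ$. So there is at most one possibility.

In general, the difference $\Delta_i=D(S_i)-D(S_{i-1})$ is determined by $\lfloor|\Delta_i|\rfloor$ and by whether $\Delta_i\ge0$. By (b), the number of possibilities is at most
\[
2^m\binom{m+\lfloor2n/p\rfloor}{m}\le2^{2n+2n/3}<7^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{separate}]
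Let $x'$ be greedy with $x'_S=x_S$ for all $S\in\cs(x)$. We show that $x(T)\preceq x'(T)$. If also $\cs(x')=\cs(x)$, then symmetry gives $x(T)=x'(T)$, and hence $x=x'$.

Suppose that $h_{c_{t+1}}(x(t+1))>h_{c_{t+1}}(x'(t+1))$ for some $c_{t+1}$. Take $\g_t=\g_t(c_{t+1})$, formed with respect to $x$. Comparing \eqref{recursion} for $x$ and $x'$ gives
\begin{equation}\label{larger}
h_{c_{t+1}+\g_t}(px(t))>h_{c_{t+1}+\g_t}(px'(t)).
\end{equation}
By \eqref{hermite}, there is $r_t\in\{0,\dots,p-1\}$ such that $h_{c_t}(x(t))>h_{c_t}(x'(t))$ for $c_t=(c_{t+1}+\g_t+r_t)/p$.

So if $x(T)\not\preceq x'(T)$, descending induction yields an integral thread for which \eqref{larger} holds at $t=0$. Let $S$ be its set, and put $c=c_1+\g_0$. Since $x_S=x'_S$ and $x-x'$ is integral,
\[
h_c(px(0))=\sum_{a\in S}\ce{px_a(0)-c}=\sum_{a\in S}\ce{px'_a(0)-c}\le h_c(px'(0)).
\]
This contradicts \eqref{larger}.
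\end{proof}

For Proposition \ref{defect} we estimate how far $\nu_a(t)$ can lie on the wrong side of $\g_t$.

\begin{lem}\label{crossing}
Consider a thread with set $S$, and put
\[
\varrho^+=\sum_{t=1}^{T-1}w_t\ce{r_t},\qquad\varrho^-=\sum_{t=1}^{T-1}w_t(p-1-\lfloor r_t\rfloor).
\]
Then $\varrho^\pm\le1/p$, and $\varrho^++\varrho^-\le1/p$ if the thread is integral. Moreover,
\[
\sum_{t=0}^{T-1}w_t(\nu_a(t)-\g_t)_+\le\varrho^+\quad(a\notin S),\qquad
\sum_{t=0}^{T-1}w_t(\g_t-\nu_a(t))_+\le\varrho^-\quad(a\in S).
\]
\end{lem}

\begin{proof}
The first assertions follow from
\[
(p-1)\sum_{t=1}^{T-1}w_t=\frac{p^{-1}-p^{-T}}{1-p^{-T}}\le\frac1p.
\]
Fix $a$, and put $v_t=\nu_a(t)-\g_t$ and $b_t=\ce{x_a(t)-c_t}$. By \eqref{support} we have $v_tb_{t+1}\ge0$. For $t\ge1$ we have $v_t+b_{t+1}=\ce{p(x_a(t)-c_t)+r_t}$, and so
\[
pb_t-(p-1-\lfloor r_t\rfloor)\le v_t+b_{t+1}\le pb_t+\ce{r_t}.
\]
Taking positive parts on the right gives
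\[
(v_t)_++(b_{t+1})_+\le p(b_t)_++\ce{r_t}.
\]
If $a\notin S$, then $v_0+b_1=\ce{px_a(0)-c_1-\g_0}\le0$, so $(v_0)_+=(b_1)_+=0$. Multiply the last display by $w_t$ and sum over $1\le t<T$. As $pw_t=w_{t-1}$, the terms $(b_t)_+$ telescope, and we obtain the first estimate. If $a\in S$, then $v_0,b_1\ge0$, and the same argument applies to $-v_t$ and $-b_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{defect}]
Fix $t$ for the moment, and write $\lambda=\mu(t)$ and $\nu=\nu(t)$. For $|S|=j$ and $\g\in\ZZ$ put
\begin{align*}
D_t^+(S,\g)&=\sum_{i\le j}(\lambda_i-\g)_+-\sum_{a\in S}(\nu_a-\g)_+,\\
D_t^-(S,\g)&=\sum_{a\in S}(\g-\nu_a)_+-\sum_{i\le j}(\g-\lambda_i)_+.
\end{align*}
Their sum is $\lambda_{[j]}-\nu_S$. Call $\g$ \emph{tight} if $h_\g(\nu)=h_\g(\lambda)$. Every $\g_t(c)$ is tight by \eqref{support}. For tight $\g$,
\[
D_t^+(S,\g)\le\sum_{a\notin S}(\nu_a-\g)_+,\qquad D_t^-(S,\g)\le\sum_{a\in S}(\g-\nu_a)_+.
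\]
If $S$ is the set of an integral thread and $0<j<n$, Lemma \ref{crossing} now gives
\[
D(S)\le(n-j)\varrho^++j\varrho^-\le(n-1)/p.
\]
This proves (a). For (b) we need two claims.

\emph{Claim 1.} If $\g$ is tight and $\g'\le\g$, then $D_t^+(S,\g')\ge D_t^+(S,\g)$. Equivalently, $D_t^-(S,\g')\le D_t^-(S,\g)$.

We may assume $j\ge1$. Let $\kappa(v)=(v-\g')_+-(v-\g)_+$, and let $g$ be the point of $[\g',\g]$ nearest to $\lambda_j$. Then $(\kappa(v)-(g-\g'))_+=(v-g)_+-(v-\g)_+$. Hence
\begin{align*}
\sum_{a\in S}\kappa(\nu_a)&\le j(g-\g')+h_g(\nu)-h_\g(\nu)\\
&\le j(g-\g')+h_g(\lambda)-h_\g(\lambda)=\sum_{i\le j}\kappa(\lambda_i),
\end{align*}
which is Claim 1.

\emph{Claim 2.} There are threads $(c^i_t)_t$ with sets $S_i$ such that $\g^0_t\ge\dots\ge\g^m_t$ for every $t$.

Choose any threads with these sets. By Lemma \ref{greedy}(c), the function $\psi_t(c)=c+\g_t(c)$ is increasing. In particular $c_1^0>\dots>c_1^m$. For each $t$, rearrange $c_t^0,\dots,c_t^m$ in decreasing order. The defining inequalities
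\[
\psi_t(c^i_{t+1})\le pc^i_t\le\psi_t(c^i_{t+1})+p-1
\]
survive, because termwise inequalities between finite sequences survive sorting. The $c_1^i$, and hence the sets, do not change. Claim 2 follows from the monotonicity of $\g_t(c)$.

Use these threads, and put $B_i=S_i\setminus S_{i-1}$. Claim 1 and the definitions give
\begin{align*}
D_t^+(S_i,\g_t^i)&\ge D_t^+(S_i,\g_t^{i-1})\ge D_t^+(S_{i-1},\g_t^{i-1})-\sum_{a\in B_i}(\nu_a(t)-\g_t^{i-1})_+,\\
D_t^-(S_{i-1},\g_t^{i-1})&\ge D_t^-(S_{i-1},\g_t^i)\ge D_t^-(S_i,\g_t^i)-\sum_{a\in B_i}(\g_t^i-\nu_a(t))_+.
\end{align*}
Multiply by $w_t$, sum over $t$, and apply Lemma \ref{crossing}. We find that both sequences
\[
P_i^\pm=\frac{|S_i|}p\pm\sum_tw_tD_t^\pm(S_i,\g_t^i)
\]
are non-decreasing in $i$. For tight $\g$, both $D_t^\pm(S,\g)$ vanish at $S=\emptyset$ and at $S=[n]$. So both sequences run from $0$ to $n/p$. Since $D(S_i)=P_i^+-P_i^-$, this proves (b).
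\end{proof}

\subsection{} We turn to the range of validity of Conjecture \ref{conj}.

\begin{thm}\label{range}
Fix $p,e,f,n$. We have $|\pi_0(C_\mu(N))|\le1$ for all simple $N$ and all $\mu$ with entries in $[0,e]$ if and only if one of the following holds: (1) $n\le2$; (2) $f=1$, $n=3$; (3) $e\le p-1$; (4) $f=1$, $e=p$, $n\in\{4,5\}$; (5) $f=1$, $e=p=3$, $n=6$.
\end{thm}

For simple $N$ we take $I=\ZZ/nf$ and $a^+=a+1$, so that the $I_t$ are the classes modulo $f$. The \emph{word} of a monomial lattice $x$ is given by $\nu_a=px_a-x_{a+1}$. It determines $x$ through
\begin{equation}\label{digits}
x_a=\sum_{i\ge0}\nu_{a+i}\,p^{-i-1}.
\end{equation}
By Lemma \ref{greedy}(c), a greedy $x$ satisfies
\begin{equation}\label{rule}
a\equiv b\ (\mathrm{mod}\ f)\ \text{ and }\ x_a-x_b>1\quad\Longrightarrow\quad\nu_{a-1}\ge\nu_{b-1}.
\end{equation}
Conversely, \eqref{rule} implies that $x$ is greedy if each $\mu(t)$ is the decreasing rearrangement of $\nu(t)$. To see this, apply Lemma \ref{greedy}(d) to the singletons, ordered by decreasing $\nu_a$ and then by decreasing $x_{a+1}$.

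\begin{proof}[Proof of sufficiency]
Case (1) is trivial for $n=1$ and is \cite[Theorem 1.1]{He} for $n=2$. Case (2) is \cite[Theorem 4.6]{CN}. In the other cases we assume $n\ge2$ and show that there is at most one greedy lattice.

No $\theta_a$ is an integer, since otherwise all of them would be. By \eqref{digits}, a monomial point has $0<x_a\le e/(p-1)$. If $e\le p-1$, then $x_a$ is the fractional part of $\theta_a$. This settles (3).

Now let $f=1$ and $e=p$. Suppose that $x\ne x'$ are greedy, with words $\nu,\nu'$, and put $\beta=x-x'$. Then $\beta_a\in\{0,\pm1\}$ and $\nu_a-\nu'_a=p\beta_a-\beta_{a+1}$. Hence $\sum\beta_a=0$, and entries $1$ and $-1$ are never cyclically adjacent. For $n\le6$ this leaves two possibilities. Either $\beta$ has exactly two non-zero entries, or $n=6$ and $\beta=(1,1,0,-1,-1,0)$ up to rotation.

In the first case, let $\beta_i=1$ and $\beta_j=-1$. Then $(\nu_i,\nu'_i)=(p,0)$ and $(\nu_j,\nu'_j)=(0,p)$. So $px(0)-x'(1)=\nu'+p\beta$ is a permutation of $\nu'$. Lemma \ref{greedy}(b) gives $x(1)\preceq x'(1)$. By symmetry $x=x'$, a contradiction. This settles (4).

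It remains to exclude $\beta=(1,1,0,-1,-1,0)$ for $p=3$, with indices starting at $0$. Here $\nu-\nu'=(2,3,1,-2,-3,-1)$, so $\nu_1=3$, $\nu_4=0$, $\nu_2\ge1$ and $\nu_5\le2$. The numbers $x_0-x_3$ and $x'_3-x'_0$ are not integers, and their sum is $2$. After exchanging $x,x'$ and rotating by $3$ if necessary, we have $x_0-x_3>1$. Then $\nu_5\ge\nu_2$ by \eqref{rule}, and so $3(x_2-x_5)=\nu_2-\nu_5+x_3-x_0<0$. Now
\[
1<x_0-x_3=\frac{\nu_0-\nu_3+1}3+\frac{x_2-x_5}9
\]
forces $\nu_0=3$ and $\nu_3=0$. Three words remain, and we evaluate them by \eqref{digits}.
\begin{itemize}
\item For $(3,3,1,0,0,1)$ we get $x_0-x_2=736/728$, whereas $\nu_5<\nu_1$.
\item For $(3,3,2,0,0,2)$ we get $x_5-x_3=736/728$, whereas $\nu_4<\nu_2$.
\item For $(3,3,1,0,0,2)$ we get $x_0-x_2=1$.
\end{itemize}
The first two violate \eqref{rule}, and the third contradicts simplicity. This settles (5).
\end{proof}

\begin{proof}[Proof of necessity]
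In each remaining case we give a word $\nu$ with entries in $[0,e]$. It defines $N$ by \eqref{basis} with $\alpha_a=1$ and $\tau=\nu$. It defines $x=\theta$ by \eqref{digits}, and $\mu$ by sorting. We check that $N$ is simple and that \eqref{rule} holds. We then give a lattice $x'$ to which Corollary \ref{test} applies. Exponents in words denote repetition.

\emph{Case 1: $f\ge2$, $n\ge3$, $e\ge p$.} Let $\nu_a=p$ for $0\le a\le f$, and $\nu_a=0$ otherwise. The integer part of $x_a$ is $\nu_a/p$, and its fractional part has the base $p$ digits $\nu_{a+1}/p,\nu_{a+2}/p,\dots$. These digit sequences are distinct, so $N$ is simple. A failure of \eqref{rule} requires $(\nu_{a-1},\nu_a)=(0,p)$ and $(\nu_{b-1},\nu_b)=(p,0)$. This means $a=0$ and $b=f+1$, which are not congruent modulo $f$.

Obtain $x'$ by subtracting $1$ from $x_0,\dots,x_{f-1}$ and adding $1$ to $x_{f+1},\dots,x_{2f}$. Note that $nf\ge2f+2$. Read from the index $-1$, the word of $x'$ is
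\[
(1^f,\,0,\,(p-1)^f,\,p,\,0,\dots,0).
\]
Its entries lie in $[0,p]$, and it has the same sum as $\nu$ on each $I_t$. As $\mu$ has entries in $\{0,p\}$, we get $x'\in C_\mu(N)$. For $f\le a\le2f$ we have $x'_a=1+x_{a+1}/p<1+1/p$, and the other $x'_a$ are less than $1$. But $x_0>1+1/p$.

\emph{Case 2: $f=1$, $e=p$, and either $n\ge7$, or $n=6$ and $p\ge5$.} Put $g=1$ if $n\ge7$, and $g=2$ if $n=6$. Thus $g\le p-2$. Let
\[
\nu=(p,\,p,\,g^{n-5},\,0,\,0,\,g).
\]
Then $x_0,x_1\in(1,2)$, and the other $x_a$ lie in $(0,1)$. The word of the fractional parts is $(1,0,g^{n-5},0,0,g+1)$. The digit $g+1$ occurs only once, so $N$ is simple. Condition \eqref{rule} can fail only for $(a,b)=(0,2)$. But $x_2\ge p^{-1}+p^{-2}$ and $x_0=1+p^{-1}+p^{-2}x_2$, so $x_0-x_2<1$.

Subtract $1$ from $x_0,x_1$ and add $1$ to $x_{n-3},x_{n-2}$. The resulting $x'$ has the word
\[
(1,\,0,\,g^{n-6},\,g-1,\,p-1,\,p,\,g+1).
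\]
Up to order, this arises from $\nu$ by replacing $(p,g)$ with $(p-1,g+1)$ and $(g,0)$ with $(g-1,1)$. So $x'\in C_\mu(N)$. As in Case 1, $\max_ax'_a<1+1/p<x_0$.

\emph{Case 3: $f=1$, $n\ge4$, $e\ge p+1$.} Let $\nu=(p+1,2,0,2^{n-3})$. The word of the fractional parts is $(1,2,0,2^{n-4},3)$ if $p\ge5$, and $(1,2,1,0^{n-3})$ if $p=3$. Some digit occurs only once, so $N$ is simple. All $x_a$ lie in $(0,2)$, and therefore
\[
x_0>4/p>x_a>2/p>x_2\qquad(a\ne0,2).
\]
A failure of \eqref{rule} requires $b=1$ or $a=3$. It is excluded by
\[
x_0-x_1=1+\frac{1-(p-1)x_1}p<1,\qquad x_3-x_2=\frac{p-1}p\,x_3<\frac{4(p-1)}{p^2}<1.
\]
Subtract $1$ from $x_0$ and add $1$ to $x_2$. The new word is $(1,1,p,2^{n-4},3)\le\mu$. Finally $x'_2=1+x_3/p<1+(1+x_1)/p=x_0$, so $\max_ax'_a<x_0$.
\end{proof}

\subsection{} The following examples show how far Theorem \ref{bound} is sharp. By \S\ref{ss:lattices}, they come from Galois representations after a twist, once $e$ is large. In (a) the representation is a sum of characters, because the monomial points are sums of lattices of rank one.

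\begin{thm}\label{examples}
Let $p$ be any odd prime.

(a) For each $n$, some sum $N$ of $n$ modules of rank one has $|\pi_0(C_\mu(N))|\ge F_n$ for some $\mu$.

(b) For each $n\ge3$, some simple $N$ of rank $n$ has $|\pi_0(C_\mu(N))|\ge n!/(C\log n)^n$ for some $\mu$. Here $C$ is an absolute constant.

(c) For each $m\ge1$, there are $N$ and $\mu$ with $n=4$ and $f=4m$ such that $C_\mu(N)$ consists of $2^m$ points.
\end{thm}

\begin{proof}[Proof of (a)]
Take $f=1$ and $\Phi(\be_a)=\alpha_a\be_a$ with distinct $\alpha_a$. Put $\lambda=(2n-2,\dots,2,0)$ and $\mu=(p-1)\lambda$. Given an ordered partition $(B_i)$ of $[n]$, cut $\lambda$ into consecutive pieces of sizes $|B_i|$. For $a\in B_i$, let $x_a\in\ZZ$ be the average of the $i$-th piece. Then $x$ is greedy by Lemma \ref{greedy}(d), and $x$ determines the partition. Apply Proposition \ref{components}.
\end{proof}

In (b) and (c) we replace $p$ by a power $q=p^k$, and $\varphi$ by $\varphi_q=\varphi^k$. This is legitimate: insert before each step $k-1$ further steps at which $\Phi$ has the identity matrix and $\mu(t)=0$. We also allow negative entries in $\mu$. The twist of \S\ref{ss:lattices} removes them and does not affect the criterion of Lemma \ref{greedy}(d).

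\begin{proof}[Proof of (b)]
Put $\ell=n-1$, $r=\ce{\log\ell}$ and $m=\ce{\ell/r}$. Fix $m$ positive integers, each at most $r$, with sum $\ell$. At least $\ell!/r^\ell$ ordered partitions $(B_1,\dots,B_m)$ of $[\ell]$ have parts of these sizes. For each part, the pair $(\sum_{X\in B_i}X,\sum_{X\in B_i}X^2)$ takes at most $\ell^5$ values. So there is a family $\mathcal P$ of such partitions on which all $m$ pairs are constant, with
\[
|\mathcal P|\ge\ell!\,r^{-\ell}\ell^{-5m}\ge n!/(C\log n)^n.
\]
We construct one pair $(N,\mu)$ with a greedy lattice for each $\pi\in\mathcal P$. The construction uses a carrier, as in box-ball systems \cite{TM}.

Consider $n$ objects with the names $*,1,\dots,\ell$, distributed among the places $1,\dots,m+1$. For $\pi=(B_i)$, start from the configuration $(\{*\},B_1,\dots,B_m)$. For $A=1,\dots,\ell$ in turn, perform the following round of $2m+2$ steps. Each step has a \emph{digit vector} $\tau$, indexed by the names, which does not depend on $\pi$. Put
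\[
\eta(A)=1,\qquad\eta(*)=0,\qquad\eta(X)=-(X-A)^2\quad(X\ne A,*).
\]
\begin{enumerate}
\item[(i)] For $i=1,\dots,m$, pool the places $i$ and $i+1$. Put the object with the largest $\eta$ at $i+1$ and the others at $i$. These steps have $\tau=0$.
\item[(ii)] Make one step without motion, with $\tau=\eta$. Then exchange the names $*$ and $A$.
\item[(iii)] For $i=m,\dots,1$, pool the places $i$ and $i+1$. Put $*$ at $i$ and the others at $i+1$. These steps have $\tau=0$.
\item[(iv)] Make one step without motion, with $\tau_*=-1$ and all other digits $0$.
\end{enumerate}
In (i), the object $*$ advances until it meets $A$. It stays with the part that contained $A$, and $A$ advances to the last place. In particular, the largest value of $\eta$ in a pool is always attained only once. At the end of a round, the configuration of names is again $(\{*\},B_1,\dots,B_m)$.

Repeat the $\ell$ rounds periodically. Let $I_t$ be the set of names at time $t$, with $t$ taken modulo $\ell(2m+2)$, and let $a\mapsto a^+$ follow the objects. One period renames the objects by $*\mapsto1\mapsto\dots\mapsto\ell\mapsto*$, so this permutation is a single cycle. Choose $q>4n^2$, and define $N$ by \eqref{basis} with these digits and $\alpha_a=1$. Indexing by objects, we have
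\[
q\theta(t)=\tau(t)+\theta(t+1),\qquad|\theta_a(t)|\le\ell^2/(q-1)<1/2.
\]
Thus $\tau_a(t)<\tau_b(t)$ implies $\theta_a(t)<\theta_b(t)$. The same inequality between $\theta_a$ and $\theta_b$ then holds throughout the immediately preceding steps with $\tau=0$. Each object is at some time the only one with digit $1$. So any two objects have different $\theta$ modulo $\ZZ$ at some time, and by periodicity at every time. Hence $N$ is simple.

Let $k_a(t)$ be the place of the object $a$ at time $t$, for the given $\pi$. Put $x_a(t)=\theta_a(t)-k_a(t)$. This defines a monomial lattice, from which $\pi$ can be recovered. We have
\[
\nu_a(t)=\tau_a(t)-qk_a(t)+k_a(t+1).
\]
Fix $t$. Divide the objects into blocks by their places, with the two pooled places forming one block if there is motion. The size of each block is independent of $\pi$. So is the sum of $\nu(t)$ over it. This is clear except in (ii), where the digits on the $i$-th place sum to $-\sum_{X\in B_i}(X-A)^2$ for $i\le m$. That number is constant on $\mathcal P$.

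On a block occupying the places $i,\dots,i'$, the entries of $\nu(t)$ lie in the interval $[-qi'-n^2,-qi+n^2]$. These intervals are disjoint and decreasing. For each block, take the largest vector in the dominance order among the integer vectors of the given size and sum with entries in its interval. It exists: all its entries but at most one are endpoints. Let $\mu(t)$ be the concatenation of these vectors. It is dominant and independent of $\pi$. We have $\nu(t)\le\mu(t)$, with equality of the sums over initial unions of blocks.

To apply Lemma \ref{greedy}(d), we need $x_b(t+1)<x_a(t+1)+1$ whenever the block of $b$ does not precede that of $a$. If $k_b(t+1)\ge k_a(t+1)$, this follows from $|\theta|<1/2$. Otherwise $a$ and $b$ lie in the pool, $b$ goes to $i$, and $a$ goes to $i+1$. Then $b$ has a smaller digit than $a$ at the next step without motion. So $\theta_b(t+1)<\theta_a(t+1)$, as required. Hence all $|\mathcal P|$ lattices are greedy, and Proposition \ref{components} finishes the proof.
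\end{proof}

\begin{proof}[Proof of (c)]
Take $q=p^2$. Let $\Lambda=\co^4$, let $W$ be the $\co$-span of $\be_1+u\be_2$ and $\be_3+u^2\be_4$, and put $\Lambda'=W+u^4\Lambda$. Choose $g\in\GL_4(\FF_p((u)))$ with $g\Lambda'=\Lambda$. Let $\Phi$ be alternately $\varphi_q$ and $g\varphi_q$. We choose $\mu$ so that $C_\mu(N)$ consists of the lattices $M_i,M_i'\subset L^4$, $i\in\ZZ/m$, with
\[
\inv(M_i',\langle\varphi_qM_i\rangle)\le(0,0,-1,-1),\qquad
\inv(g^{-1}M_{i+1},\langle\varphi_qM'_i\rangle)\le(q,q-4,0,-4).
\]
Let $\dist(M,M')$ be the largest absolute value of an entry of $\inv(M,M')$. This is a metric, and $\varphi_q$ multiplies it by $q$. Put $R=\max_i\dist(M_i,\Lambda)$ and $R'=\max_i\dist(M'_i,\Lambda)$. The triangle inequality gives $qR\le1+R'$ and $qR'\le q+R+4$. Hence $R\le(2q+4)/(q^2-1)<1$. So $M_i=\Lambda$, and $M'_i=V_i+u\Lambda$ for a plane $V_i\subset\bar\FF_p^4$.

The remaining conditions constrain the $V_i$ separately. For a plane $V$, let $\nu=\inv(\Lambda',\co V+u^q\Lambda)$, in decreasing order. Its sum is $2q-8$, and $\nu_1\le q$ and $\nu_4\ge-4$. So the only condition is $\nu_3+\nu_4\ge-4$. We have $\nu_3\le0$, because $V$ has dimension two in $\Lambda/u\Lambda$. We have $\nu_2\ge0$, because $(\co V+\Lambda')/\Lambda'$ has two generators. Therefore
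\[
-\nu_3-\nu_4=\dim(\co V+\Lambda')/\Lambda'=8-\dim\Lambda/(\co V+W+u^4\Lambda).
\]
The condition thus says that the determinant formed from bases of $V$ and $W$ is divisible by $u^4$. In the Pl\"ucker coordinates of $V$, this determinant is
\[
\pm v_{24}\pm uv_{14}\pm u^2v_{23}\pm u^3v_{13}.
\]
If these four coordinates vanish, the Pl\"ucker relation reads $v_{12}v_{34}=0$. So there are exactly two solutions, the planes spanned by $\be_1,\be_2$ and by $\be_3,\be_4$.
\end{proof}

\section{Application to flat deformation rings}\label{sec:def}

Suppose that $\bar\rho$ has a finite flat model. Fix a Hodge type $\bv=(\bv_\kappa)$, indexed by the embeddings $\kappa:K\to\bar\QQ_p$, where each $\bv_\kappa$ is a dominant vector in $\{0,1\}^n$. Let $R^{\bv}$ be the framed flat deformation ring of $\bar\rho$ of type $\bv$, with sufficiently large coefficients. Adding the $\bv_\kappa$ above each embedding of the residue field gives a tuple $\mu_\bv$. Every dominant $\mu$ with entries in $[0,e]$ arises in this way.

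\begin{cor}
(a) If $\bar\rho$ is semisimple, then $\operatorname{Spec}R^\bv[1/p]$ has at most $7^nF_n$ connected components. If also $p\ge n$, it has at most $F_n$, and this bound is attained. No bound depending only on $n$ holds for all $\bar\rho$.

(b) As $K$, $\bv$ and the absolutely irreducible $\bar\rho$ vary, the largest number of components is $n^{n+o(n)}$.

(c) Fix $K$ and $n$. The scheme $\operatorname{Spec}R^\bv[1/p]$ is connected or empty for all absolutely irreducible $\bar\rho$ and all $\bv$ exactly in the five cases of Theorem \ref{range}.
\end{cor}

\begin{proof}
Kisin \cite[2.4.10]{K09} gives a bijection between the connected components of $\operatorname{Spec}R^\bv[1/p]$ and those of $C_{\mu_\bv}(\bar\rho)$. Now use \S\ref{ss:lattices} and Theorems \ref{bound}, \ref{range} and \ref{examples}.
\end{proof}

\end{document}
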